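\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, url}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\let\f\phi
\let\e\varepsilon
\let\s\sigma
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\Kbar}{{\overline K}}
\DeclareMathOperator{\ord}{ord}
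\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\Crit}{Crit}
\numberwithin{equation}{section}

\begin{document}

\title[Exceptional linear subvarieties for arbitrary morphisms]{On exceptional linear subvarieties for arbitrary morphisms of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37P55; Secondary: 11G50, 11J97, 37P15}
\keywords{arithmetic dynamics, Mordell--Lang conjecture, moving targets}

\begin{abstract}
Let $\f:\PP^n\to\PP^n$ be a morphism of degree $d\ge2$ over $\CC$, and let $P$ have Zariski dense orbit. Silverman and Viray conjectured that the orbit super-spans only finitely many linear subspaces, and proved this for the power map. We prove for every $\f$ and every $n$ that the orbit is in linear general position once a set of iterates of Banach density zero is removed. More generally, we prove a Mordell--Lang theorem for all Cartesian powers of the orbit, up to such a set. For $n=2$ we show that Vojta's inequality, of which proofs have recently been announced, makes the excluded set finite. This gives the finiteness part of the Silverman--Viray conjecture for every morphism of the plane.
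\end{abstract}

\maketitle

\section{Algebraic Relations Among the Points of an Orbit}

The Mordell--Lang theorem describes the points of a finitely generated subgroup $\Gamma$ of an abelian variety that lie on a given subvariety. Since it applies equally to $\Gamma^r$, it describes every algebraic relation among several points of $\Gamma$.

The dynamical Mordell--Lang conjecture replaces $\Gamma$ by an orbit
\[
  \calO_\f(P)=\{P_0,P_1,P_2,\ldots\},\qquad P_m=\f^m(P),
\]
and predicts that a Zariski dense orbit meets each proper subvariety in a finite set. But a power of an orbit is not an orbit, so this conjecture does not address relations among several iterates. The simplest such relation is linear dependence. Following Silverman and Viray~\cite{SV}, we say that $r+1$ points \emph{super-span} a linear space $L\subsetneq\PP^n$ of dimension $r-1$ if any $r$ of them span $L$. We call $L$ \emph{exceptional} if it is super-spanned by points of the orbit.

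\begin{conjecture}[Silverman--Viray]
\label{conj:SV}
Let $\f:\PP^n\to\PP^n$ be a morphism of degree $d\ge2$ over $\CC$. A Zariski dense orbit of $\f$ has finitely many exceptional linear spaces, and their number is bounded in terms of $n$ and $d$.
\end{conjecture}

Silverman and Viray proved this for the $d^{\text{th}}$-power map, where the determinants that express linear dependence become unit equations. For a general morphism there is no group and no formula for the iterates. Our first result nevertheless applies to all morphisms. Recall that $S\subset\NN$ has \emph{Banach density zero} if $\#(S\cap I)/\#I\to0$ as the length of the interval $I$ tends to infinity.

\begin{theorem}
\label{thm:density}
Let $\f:\PP^n\to\PP^n$ be a morphism of degree $d\ge2$ over $\CC$, and let $P\in\PP^n(\CC)$ have Zariski dense orbit. There is a set $S\subset\NN$ of Banach density zero that contains the largest index of every super-spanning subset of $\calO_\f(P)$. In particular, any $n+1$ of the points $P_m$ with $m\notin S$ are linearly independent.
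\end{theorem}

In the plane we obtain finiteness from Vojta's inequality with truncated counting functions~\cite[Conjecture~2.3]{Vojta}, which we recall in Section~\ref{sec:plane}. Two proofs of this inequality were announced in December 2026; see~\cite{OAI} and the account in~\cite{Kra}. We have not checked them, so we state the inequality as a hypothesis. It is the only unproved assumption in this paper.

\begin{theorem}
\label{thm:plane}
Assume Vojta's inequality. For every morphism $\f:\PP^2\to\PP^2$ of degree $d\ge2$ over $\CC$, every Zariski dense orbit contains only finitely many collinear triples. Thus the finiteness assertion of Conjecture~$\ref{conj:SV}$ holds for $n=2$.
\end{theorem}

The proofs apply to arbitrary relations. They show that, apart from the excluded iterates, every relation is a consequence of the equations $P_{m+c}=\f^c(P_m)$.

\begin{theorem}
\label{thm:ML}
Let $\f$ and $P$ be as in Theorem~$\ref{thm:density}$, let $W\subset(\PP^n)^r$ be Zariski closed, and put
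\[
  R(W)=\bigl\{(m_1,\ldots,m_r)\in\NN^r:(P_{m_1},\ldots,P_{m_r})\in W\bigr\}.
\]
\begin{itemize}
\item[(a)] There are a set $S$ of Banach density zero and finitely many subsets of $R(W)$, each defined in $\NN^r$ by equations of the form $m_a=m_b+c$, whose union contains every element of $R(W)$ with no coordinate in $S$.
\item[(b)] If $n=2$ and Vojta's inequality holds, then $R(W)$ is a finite union of sets defined by equations of the forms $m_a=m_b+c$ and $m_a=c$.
\end{itemize}
\end{theorem}

We do not prove finiteness for $n\ge3$, and we do not prove the uniform bound in Conjecture~\ref{conj:SV}. Example~\ref{ex:P3} shows that the statement from which we deduce Theorem~\ref{thm:plane} is false in $\PP^3$.

Here is an outline of the proofs. Heights grow like $d^m$ along the orbit. A relation among iterates therefore places a late iterate on a subvariety that depends on the early ones and has comparatively tiny height. We show that this rarely happens. If it happened with positive density, the subvarieties of least dimension would belong to a family invariant under an iterate of $\f$. A degree count shows that only finitely many members of such a family pass through a general point, and that each member through $P_m$ is the image of a member through a fixed early iterate. Its height is then comparable to $d^m$, a contradiction.

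In the plane, infinitely many failures give a sequence of curves $V_0\leftarrow V_1\leftarrow\cdots$, each mapping onto its predecessor. The density theorem forces their degrees to be unbounded, and Vojta's inequality forces their genera to be at most one. The main geometric step, Theorem~\ref{thm:tower}, shows that these two properties are incompatible when $V_0$ moves in a family. A separate argument handles a fixed curve.

\section{Related Work on Return Sets and Products of Orbits}

For a single fixed subvariety, the density zero statement is the weak dynamical Mordell--Lang theorem. It goes back to Denis~\cite{Denis}, and was proved in general by Bell, Ghioca and Tucker~\cite{BGT2}, Gignac~\cite{Gignac} and Petsche~\cite{Petsche}. This is the case $r=1$ of Theorem~\ref{thm:ML}(a). We use their combination of recurrence and Noetherian induction, but on a Chow variety. That a polarized map induces a polarized map on an invariant family of cycles is a known principle; compare \cite{CH,GV}. The idea of allowing targets of negligible height comes from Diophantine approximation~\cite{VojtaM}.

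The dynamical Mordell--Lang conjecture itself is known for \'etale maps~\cite{BGT1}, for generic endomorphisms of $\PP^n$~\cite{Fak}, and for polynomial maps of the affine plane~\cite{Xie}. Recent results on curves include~\cite{XYZ,YZ}. The device of pulling a curve back along the orbit and applying the theorem of Siegel or Faltings appears in~\cite{GTZ,Xie,YZ}. For moving curves we replace Faltings's theorem by the height bound that Ih~\cite{Ih} deduced from Vojta's conjecture. For fixed curves we use $p$-adic interpolation~\cite{BGT1,Poonen}, and we find a suitable prime by an argument modelled on the construction of primitive prime divisors from the $abc$ conjecture~\cite{GNT}.

Mordell--Lang questions with several independent indices were raised by Ghioca, Tucker and Zieve~\cite{GTZ}, who treated lines in products of orbits of one-variable polynomials. See \cite{Orb,Zhang} for recent work in one variable. We know of no earlier result on Conjecture~\ref{conj:SV} that applies to all morphisms of $\PP^n$ for some $n\ge2$.

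Finally, maps of $\PP^2$ that preserve a web of lines were classified by Dabija and Jonsson~\cite{DJ}. In Theorem~\ref{thm:tower} no invariant family is given in advance. Its proof ends with Nakayama's classification of surfaces with a log \'etale endomorphism~\cite{Nak}.

\section{Exceptional Iterates}
\label{sec:heights}

We fix $\f$ and $P$ as in Theorem~\ref{thm:density}, a lift $\Phi$ of $\f$ to $n+1$ forms, and a finitely generated field $K$ over which they are defined. Since $\PP^n$ is irreducible, the orbit of any $P_m$ under any iterate of $\f$ is Zariski dense.

We fix a theory of heights $h$ over $\Kbar$ that satisfies Weil's height machine, is Galois invariant, and has the Northcott property over each finite extension of $K$. For a number field we take the usual height. In general we may take Moriwaki's height~\cite{Mor}, or its sum with a function field height. We normalize so that $h\ge1$ on projective spaces, and we add heights on products. The canonical height satisfies $\hat h=h+O(1)$ and $\hat h\circ\f=d\hat h$. By the Northcott property, $h(P_m)\asymp d^m$.

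We will use the following standard fact.
\begin{itemize}
\item[(H)] Let $\Gamma$ be a constructible set of pairs $(u,v)$ of points in products of projective spaces. If $(u,v)\in\Gamma$ and $v$ is isolated in the fiber of $\Gamma$ over $u$, then $h(v)\le C_\Gamma h(u)$.
\end{itemize}
Indeed, such pairs form a constructible set. On each component of its closure the class defining $h(u)$ is big, so Kodaira's lemma and Noetherian induction apply.

For an irreducible variety $V\subset\PP^n$ over $\Kbar$, let $h(V)$ be the height of its Chow point. Let $\ess(V)$ be the infimum of those $t$ for which the points with $\hat h\le t$ are Zariski dense in $V$. As $\f$ is finite, $\ess(\f(V))=d\ess(V)$.

\begin{lemma}
\label{lem:heights}
Fix $D\ge1$ and $g\ge0$. Let $V$ and $V'$ be irreducible of degree at most $D$.
\begin{itemize}
\item[(a)] Every component of $V\cap\f^{-g}(V')$ has bounded degree and has height $O(h(V)+h(V'))$.
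\item[(b)] $h(V)\asymp\ess(V)+1$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from B\'ezout's theorem and (H). For (b), let $s=\dim V$. Since Chow varieties are quasi-compact, there is a finite list of linear projections to $\PP^s$ of which one is finite on any given $V$. The points of $V$ whose images have roots of unity as coordinates are dense in $V$, and they have height $O(h(V))$ by (H). Conversely, $V$ is cut out by forms of degree $D$. We can choose $\binom{n+D}{n}$ points of $V$ with $\hat h\le\ess(V)+1$ such that every form of degree $D$ through them vanishes on $V$. These points determine $V$, and (H) applies again.
\end{proof}

\begin{definition}
The set of \emph{exceptional iterates} $E(D,\e)$ is the set of $m\in\NN$ such that $P_m$ lies on an irreducible $V\subsetneq\PP^n$ with
\[
  \deg V\le D\qquad\text{and}\qquad h(V)\le\e d^m.
\]
\end{definition}

All three theorems of the introduction follow from the next one.

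\begin{theorem}
\label{thm:moving}
Fix $D\ge1$.
\begin{itemize}
\item[(a)] The upper Banach density of $E(D,\e)$ tends to $0$ with $\e$.
\item[(b)] Suppose that $n=2$, that Vojta's inequality holds, and that $K$ and $h$ are chosen as in Section~$\ref{sec:plane}$. Then $E(D,\e)$ is finite for some $\e>0$.
\end{itemize}
\end{theorem}

\begin{example}
\label{ex:P3}
Part (b) fails for $n=3$. We adapt the counterexample of Ghioca, Tucker and Zhang~\cite{GTZh} to the dynamical Manin--Mumford conjecture. Let $A$ be an elliptic curve over $\overline\QQ$ with complex multiplication by $\ZZ[i]$, let $a\in A(\overline\QQ)$ have infinite order, and put $\lambda=2+i$. Let $F_\lambda$ be a pair of binary forms defining the map induced by $\lambda$ on $A/\pm1=\PP^1$, and let $[x_0,y_0]$ be the image of $a$. Take
\[
  \f=[F_\lambda(x,y),F_{\bar\lambda}(z,w)],\qquad P=[x_0,y_0,tx_0,ty_0],
\]
with $t$ transcendental. The points $(\lambda^ma,\bar\lambda^ma)$ are dense in $A^2$, and comparing powers of $t$ shows that the orbit of $P$ is dense in $\PP^3$. Put $s_m=(\lambda^m-\bar\lambda^m)a$. Then $P_m$ lies on the surface over the image in $\PP^1\times\PP^1$ of the curve $u-u'=s_m$. This surface has bounded degree and height $O(|\lambda^m-\bar\lambda^m|^2+1)$, which is $o(5^m)$ along a subsequence.
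\end{example}

\section{Sparseness of Exceptional Iterates}

We begin with invariant families. For the basic properties of Chow varieties see \cite[Chapter~I]{Kol}. We write $V_t$ for the cycle with Chow point $t$.

\begin{proposition}
\label{prop:family}
Let $\psi=\f^g$ and $q=d^g$ with $g\ge1$. Let $T$ be an irreducible closed subvariety of a Chow variety of $s$-cycles in $\PP^n$, with $s<n$, whose general member is reduced and irreducible. Suppose that there is a surjection $\tau:T\to T$ with
\[
  \psi_*V_t=q^sV_{\tau(t)}\qquad\text{for all $t\in T$.}
\]
Then there is a $c>0$ such that, for all large $m$, every reduced irreducible member $V$ of $T$ through $P_m$ has $\ess(V)\ge cd^m$.
\end{proposition}
\begin{proof}
The graph of $\tau$ is closed. So after replacing $T$ by its normalization, we may assume that $\tau$ is a surjective morphism. The degree of a curve $\Gamma\subset T$ with respect to the Chow line bundle $M$ is the degree of the $(s+1)$-cycle swept out by $\Gamma$. Since $\psi_*$ multiplies the degrees of $(s+1)$-cycles by $q^{s+1}$, we get $\tau^*M\equiv qM$. In particular $\tau$ is finite.

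The incidence variety $\calV=\{(y,t):y\in V_t\}$ is irreducible. The map $G=\psi\times\tau$ sends it onto itself and multiplies an ample class by $q$, so
\begin{equation}
  \label{eqn:degG}
  \deg G=q^{\dim\calV}.
\end{equation}
The image of $\calV$ in $\PP^n$ is closed and $\psi$-invariant. If it is a proper subset, it contains no $P_m$ and we are done. So we assume that $\calV\to\PP^n$ is onto.

Let $\calV'=\{(y,t):\psi(y)\in V_t\}$ and factor $G$ as
\[
  \calV\xrightarrow{\ \alpha=\mathrm{id}\times\tau\ }\calV'\xrightarrow{\ \beta=\psi\times\mathrm{id}\ }\calV.
\]
The map $\beta$ is a base change of $\psi$. It is thus finite and flat of degree $q^n$, and every component of $\calV'$ dominates $\calV$.

We claim that $\alpha$ is generically injective. Let $(y,t)$ be general. Then $\psi$ is \'etale at $y$ and $V_{\tau(t)}$ is smooth at $\psi(y)$, so only one component of $\psi^{-1}(V_{\tau(t)})$ passes through $y$. If $\alpha(y,t')=\alpha(y,t)$, then $t'$ is general as well, and both $V_t$ and $V_{t'}$ equal this component. Hence $t'=t$.

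It follows that $\deg G\le q^n$, with equality only if $\alpha(\calV)=\calV'$. Since $\dim\calV\ge n$, formula~\eqref{eqn:degG} shows that $\dim\calV=n$ and that $\alpha$ is onto. Write $T(y)=\{t:y\in V_t\}$. We have proved that $T(y)$ is finite for general $y$, and that
\[
  T(\psi(y))=\tau(T(y))\qquad\text{for \emph{every} $y\in\PP^n$.}
\]

In each residue class modulo $g$, choose $m_0$ with $T(P_{m_0})$ finite. Let $V$ be a reduced irreducible member through $P_m$, where $m=m_0+kg$. Then $V=\psi^k(W)$, where $W$ is a component through $P_{m_0}$ of one of the finitely many cycles in $T(P_{m_0})$. Thus $\ess(V)=q^k\ess(W)$, and it remains to see that $\ess(W)>0$.

The varieties $\psi^i(W)$ are components of members of $T$, so they have bounded degree. They are defined over one finite extension of $K$. If $\ess(W)=0$, they have bounded height by Lemma~\ref{lem:heights}(b), so they are finite in number. This contradicts the density of the $\psi$-orbit of $P_{m_0}$.
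\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:moving}$\textup{(a)}]
If the assertion is false, there are $\delta>0$ and intervals $I_k$ with $\#I_k\ge k$ such that $\#(E(D,1/k)\cap I_k)\ge\delta\#I_k$. Taking limits along a nonprincipal ultrafilter, put
\[
  \mu(A)=\lim_k\frac{\#\{m\in I_k:(k,m)\in A\}}{\#I_k}\qquad\text{for $A\subset\NN^2$.}
\]
This is a finitely additive probability measure, invariant under $(k,m)\mapsto(k,m+1)$. A set of positive measure contains pairs with $k$ and $m$ both arbitrarily large.

A \emph{small family of dimension $s$} consists of a set $A$ with $\mu(A)>0$ and, for $(k,m)\in A$, irreducible $s$-dimensional varieties $V_{k,m}\ni P_m$ of bounded degree with $h(V_{k,m})=O(d^m/k)$. By assumption there is one with $s<n$. Choose one with $s$ minimal. Then $s\ge1$, because $h(P_m)\asymp d^m$.

Shrinking $A$, we may assume that all $V_{k,m}$ have the same degree. Let $T$ be minimal among the closed subsets of the Chow variety that contain $V_{k,m}$ for a set of pairs of positive measure, and replace $A$ by that set. Then $T$ is irreducible, and every subset of $A$ of positive measure gives a Zariski dense subset of $T$.

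The translates of $A$ cannot have pairwise intersections of measure zero. So for some $g\ge1$ the set
\[
  A'=\{(k,m)\in A:(k,m+g)\in A\}
\]
has positive measure. If $(k,m)\in A'$ and $\f^g(V_{k,m})\ne V_{k,m+g}$, then $P_m$ lies on a component of $V_{k,m}\cap\f^{-g}(V_{k,m+g})$ of dimension less than $s$. By Lemma~\ref{lem:heights}(a) and the minimality of $s$, such pairs have measure zero. For the other pairs, comparing degrees gives $(\f^g)_*V_{k,m}=d^{gs}V_{k,m+g}$.

Hence both projections of the closed set $\{(t,t')\in T^2:(\f^g)_*V_t=d^{gs}V_{t'}\}$ are onto, and Proposition~\ref{prop:family} applies to $T$. It gives $\ess(V_{k,m})\ge cd^m$ for large $m$. But $\ess(V_{k,m})=O(d^m/k)$ by Lemma~\ref{lem:heights}(b). This is a contradiction.
\end{proof}

\section{Exceptional Linear Subspaces and Other Relations}

In this section we deduce the theorems of the introduction from Theorem~\ref{thm:moving}. In the situation of part (a) of that theorem, let $\rho$ be upper Banach density. In the situation of part (b), let $\rho(S)$ be $0$ for finite $S$ and $1$ otherwise. In both cases $\rho$ is monotone, finitely subadditive and translation invariant, and $\rho(E(D,\e))\to0$ as $\e\to0$.

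Let $Q(y_1,\ldots,y_r)$ be a multihomogeneous form in $r$ blocks of $n+1$ variables. Given $m_1<\cdots<m_r$, put
\[
  Q_s(y)=Q\bigl(P_{m_1},\ldots,P_{m_{s-1}},y,\Phi^{m_{s+1}-m_s}(y),\ldots,\Phi^{m_r-m_s}(y)\bigr)
\]
for $1\le s\le r$, and put $Q_{r+1}=Q(P_{m_1},\ldots,P_{m_r})$. Let $\calQ$ be a finite set of such forms over $K$. We call $(m_1,\ldots,m_r)$ a \emph{solution} of $\calQ$ if $Q_{r+1}=0$ for all $Q\in\calQ$. A solution is \emph{rigid} if for each $s\le r$ some $Q\in\calQ$ has $Q_s\ne0$.

\begin{lemma}
\label{lem:rigid}
The set $S$ of last coordinates of rigid solutions of $\calQ$ has $\rho(S)=0$.
\end{lemma}
\begin{proof}
Fix $\eta>0$ and put $m_0=0$. We choose integers $G_r,G_{r-1},\ldots,G_1$ in that order. Suppose that $G_t$ has been chosen for $t>s$, and consider the rigid solutions with
\begin{equation}
  \label{eqn:gaps}
  m_s-m_{s-1}>G_s\qquad\text{and}\qquad m_t-m_{t-1}\le G_t\quad\text{for all $t>s$.}
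\end{equation}
For these, $m_r-m_s$ is bounded, and $P_{m_s}$ lies on a hypersurface $Q_s=0$ of bounded degree. By (H), its components have height at most $Cd^{m_{s-1}}$. None of these bounds depends on $G_s$. So $m_r$ lies in one of a fixed number of translates of $E(D,Cd^{-G_s})$, for a fixed $D$. We choose $G_s$ so large that the union of these translates has $\rho<\eta$.

Every solution either satisfies \eqref{eqn:gaps} for some $s$ or has $m_r\le G_1+\cdots+G_r$. Hence $\rho(S)\le r\eta$.
\end{proof}

Solutions that are not rigid are controlled by commutative algebra.

\begin{lemma}
\label{lem:free}
\textup{(a)} Suppose that $\sum_\alpha a_\alpha(y)\Phi^m(y)^\alpha=0$, where $\alpha$ runs over multi-indices and the $a_\alpha$ are forms of degree less than $d^m$. Then every $a_\alpha$ is zero.

\textup{(b)} Let $Q$ have degree at most $e$ in each of its $r$ blocks, and let $d^G\ge er$. Given $m_1<\cdots<m_r$, break this sequence into clusters at the gaps larger than $G$. If $Q(\Phi^{m_1}(y),\ldots,\Phi^{m_r}(y))=0$ identically, then $Q$ vanishes identically when each cluster $m_a<\cdots<m_b$ is replaced by $z,\Phi^{m_{a+1}-m_a}(z),\ldots,\Phi^{m_b-m_a}(z)$, with independent variables $z$ for different clusters.
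\end{lemma}
\begin{proof}
(a) The coordinates of $\Phi^m$ form a regular sequence of length $n+1$. So the polynomial ring is free over the subring that they generate, and a homogeneous basis modulo the ideal that they generate lifts to a basis. The monomials of degree less than $d^m$ are part of such a basis.

(b) Let the last cluster begin at $m_s$. If $s=1$, the claim holds because $\Phi^{m_1}$ is onto. Otherwise make the substitution in the last cluster and expand in monomials $z^\alpha$. Evaluated at $\Phi^{m_1}(y),\ldots,\Phi^{m_{s-1}}(y)$, the coefficients have degree at most $erd^{m_{s-1}}<d^{m_s}$. They vanish by (a), and we apply induction to each of them.
\end{proof}

\begin{proof}[Proof of Theorems~$\ref{thm:density}$ and~$\ref{thm:plane}$]
Let $r\le n+1$, and let $\calQ$ consist of the maximal minors of the matrix with rows $y_1,\ldots,y_r$. A super-spanning set $P_{m_1},\ldots,P_{m_r}$ gives a solution of $\calQ$. We show that it is rigid.

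If not, then for some $s\le r$ the vectors
\[
  P_{m_1},\ldots,P_{m_{s-1}},\ y,\ \Phi^{m_{s+1}-m_s}(y),\ldots,\Phi^{m_r-m_s}(y)
\]
are dependent over $K(y)$. The first $s-1$ are independent, so the first vector that depends on its predecessors has the form $\Phi^g(y)$ with $g\ge0$. Add constant vectors to its predecessors to obtain $n$ independent vectors. The hyperplane that they span has coefficients $a_i(y)$, not all zero, of degree at most $\sum_{i<g}d^i<d^g$. It contains $\Phi^g(y)$, contrary to Lemma~\ref{lem:free}(a).

Both theorems now follow from Lemma~\ref{lem:rigid}. For the last assertion of Theorem~\ref{thm:density}, note that a minimal dependent subset of $n+1$ points is super-spanning.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:ML}$]
Expanding the equations of $W$ in a $K$-basis of $\CC$, we may assume that they form a finite set $\calQ$ over $K$. By permuting and identifying variables, it suffices to treat solutions with $m_1<\cdots<m_r$. Let $t\ge0$ be least such that $Q_{t+1}=0$ for all $Q\in\calQ$.

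If $t=0$, then by Lemma~\ref{lem:free}(b) every tuple with the same differences inside each cluster belongs to $R(W)$. There are finitely many patterns of such differences.

If $t\ge1$, make the substitution of Lemma~\ref{lem:free}(b) for the clusters of $m_{t+1},\ldots,m_r$. Let $\calQ'$ be the set of coefficients of the resulting polynomials in the new variables. It consists of forms in $y_1,\ldots,y_t$, and only finitely many sets $\calQ'$ occur. By Lemma~\ref{lem:free}(b), $(m_1,\ldots,m_t)$ is a solution of $\calQ'$. It is rigid by the minimality of $t$. So $m_t$ lies in a fixed set $S$ with $\rho(S)=0$.

This proves (a). In (b) the set $S$ is finite, and solutions with a coordinate in $S$ are handled by induction on $r$.
\end{proof}

\section{Towers of Rational and Elliptic Curves in the Plane}
\label{sec:towers}

This section is geometric and unconditional. Let $k\subset\Omega$ be algebraically closed fields of characteristic $0$, and let $\f:\PP^2\to\PP^2$ have degree $d\ge2$ and be defined over $k$. We write $\Crit$ for its critical curve.

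\begin{definition}
A \emph{tower} is a sequence of irreducible plane curves $V_0,V_1,\ldots$ over $\Omega$, of geometric genus at most $1$, with $\f(V_{j+1})=V_j$.
\end{definition}

Let $D_j=\deg V_j$, and let $C_j$ be the normalization of $V_j$. The map $C_{j+i}\to C_j$ has degree
\begin{equation}
  \label{eqn:e}
  e=d^iD_{j+i}/D_j\le d^{2i}.
\end{equation}
By Riemann--Hurwitz its ramification divisor has degree at most $2e$, and is zero if $C_j$ has genus $1$. Consequently:
\begin{itemize}
\item[(R)] Let $Y\subset C_j$ be a set whose preimage in $C_{j+i}$ has $O(D_{j+i})$ points as $i\to\infty$. Then $\#Y\le2$, and $Y$ is empty if $C_j$ has genus $1$.
\end{itemize}
Otherwise the preimage would have at least $e$ points, contrary to~\eqref{eqn:e}. Note also that $1/d\le D_{j+1}/D_j\le d$. So to bound the degrees we may discard initial terms, or pass to an iterate of $\f$ and a subtower.

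Let $\calE$ be the union of the periodic cycles that equal their own preimage. Let $\kappa_i(x)$ be the largest local degree of $\f^i$ at a point of $\f^{-i}(x)$.

\begin{lemma}
\label{lem:E}
The set $\calE$ is finite, and at most two points of each $C_j$ lie over it. If $x\notin\calE$, then $\kappa_i(x)=o(d^{2i})$.
\end{lemma}
\begin{proof}
The closed set $Y$ where $\f^2$ has local degree $d^4$ contains no curve, since the Jacobian of $\f^2$ has degree $3(d^2-1)<d^4-1$. So $Y$ is finite, and it contains $\calE$. The second assertion follows from (R).

Suppose that $\f^i$ has local degree at least $cd^{2i}$ at a preimage $x'$ of $x$. Then $\f$ has local degree $d^2$ at all but boundedly many points on the path from $x'$ to $x$. If $i$ is large, this path has $\#Y+1$ consecutive points in $Y$. It therefore enters a cycle in $Y$, and so $x\in\calE$.
\end{proof}

For a curve $B$ over $k$, let $I_j(B)$ be the sum of $\ord_pB$ over the points $p\in C_j$ that do not lie over $\calE$. Suppose that $\omega$ is an ultrafilter on $\NN$ along which $D_j\to\infty$. We call an irreducible curve $B$ over $k$ \emph{thin} if $I_j(B)=o(D_j)$ along every translate of $\omega$. Since $I_{j+1}(\f^*B)\le d^2I_j(B)$, the components of the preimage of a thin curve are thin.

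\begin{lemma}
\label{lem:thin}
There are only finitely many thin curves. In particular, thin curves are periodic.
\end{lemma}
\begin{proof}
For a translate $\omega'$ of $\omega$, let $\calF_{\omega'}$ be the set of $u\in k(\PP^2)$ whose degree on $C_j$ is $o(D_j)$ along $\omega'$. This is a relatively algebraically closed subfield. It cannot contain both affine coordinates, so it has transcendence degree at most $1$ over $k$.

Suppose that there are infinitely many thin curves. The functions with divisor supported on thin curves then form a group $U$ of infinite rank modulo $k^*$. In the ultraproduct along $\omega'$, the points over $\calE$ define at most two valuations of $k(\PP^2)/k$. Each has rational rank at most $2$, by Abhyankar's inequality. They therefore vanish on a subgroup of $U$ of corank at most $4$, and this subgroup lies in $\calF_{\omega'}$.

Hence $\calF_\omega$ and $\calF_{\omega+1}$ share a nonconstant element. So they are equal, and by L\"uroth's theorem they have the form $k(\xi)$. As $\f^*\calF_\omega\subset\calF_{\omega+1}$, we have $\xi\circ\f=R\circ\xi$ for a rational function $R$. Writing $\xi$ as a quotient of coprime forms shows that $\deg R=d$. By~\eqref{eqn:e}, the ratio $\deg(\xi|_{C_j})/D_j$ is now independent of $j$, so it is zero. Each $V_j$ then lies in a member of the pencil $\xi$, which contradicts $D_j\to\infty$.

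Finally, a curve that is not periodic has infinitely many distinct iterated preimages.
\end{proof}

\begin{theorem}
\label{thm:tower}
If $V_0$ is not defined over $k$, then the degrees $D_j$ are bounded.
\end{theorem}
\begin{proof}
Suppose that they are unbounded. Adjusting the fields, we may assume that $\Omega$ has transcendence degree $1$ over $k$ and that $k$ embeds in $\CC$. A point $p\in C_j$ is a \emph{base point} if its image lies in $\PP^2(k)$. It has \emph{type $(B,m)$} if it is not a base point and $\ord_pB=m\ge1$, where $B$ is an irreducible curve over $k$. Let $N_j(B,m)$ be the number of points of that type.

\smallskip\noindent\emph{Step 1. Counting points of each type.}
Spread $C_j$ out to a fibration of a smooth projective surface over $k$ with a morphism to $\PP^2$. This morphism is generically finite, because $V_j$ is not defined over $k$. Its ramification divisor has degree $2g(C_j)-2+3D_j$ on a fiber, and contains every contracted curve. Therefore
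\begin{equation}
  \label{eqn:focal}
  \#\{\text{base points of $C_j$}\}+\sum_{B,m}(m-1)N_j(B,m)\le3D_j.
\end{equation}
In particular (R) applies to the set of base points.

Let $k_j\supset k$ be the field of definition of $V_j$, and choose generic points $y_j\in V_j$ with $\f(y_{j+1})=y_j$. Since $V_{j+1}$ is the only component of $\f^{-1}(V_j)$ through $y_{j+1}$, we have $k_{j+1}(y_{j+1})=k_j(y_{j+1})$. The finite degrees $[k_j(y_j):k(y_j)]$ are thus nonincreasing, and we may assume that they are constant. Then $[k_j(y_{j+i}):k_j(y_j)]=d^{2i}$. This means that \emph{the components of $\f^{-i}(V_j)$ are all conjugate over $k_j$.}

One consequence is that if $x\in\PP^2(k)$ lies on $V_j$, then all of $\f^{-i}(x)$ lies on $V_{j+i}$. This set has at most two points by (R), so $x\in\calE$ by Lemma~\ref{lem:E}. Hence the base points are exactly the points over $\calE$.

For a second consequence, define a measure $\s_j(B)$ on the positive integers by
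\[
  \s_j(B)\{m\}=\frac{mN_j(B,m)}{D_j\deg B}.
\]
Its total mass is $I_j(B)/(D_j\deg B)$. Let $B'$ be a component of $\f^{-i}(B)$ along which $\f^i$ has ramification index $\epsilon$, and put $\gamma=\gcd(m,\epsilon)$. A general point of $B$ has $d^i\deg B'/\deg B$ preimages on $B'$, near each of which $\f^i$ has the form $(u,v)\mapsto(u^\epsilon,v)$. At each of these preimages, a point of type $(B,m)$ gives $\gamma$ branches of $\f^{-i}(V_j)$. They have type $(B',m/\gamma)$ and ramification index $\epsilon/\gamma$ over $C_j$. By conjugacy, the proportion of all such branches that belong to $V_{j+i}$ is $e/d^{2i}$. Using~\eqref{eqn:e}, we find that
\begin{equation}
  \label{eqn:push}
  \s_{j+i}(B')\ \text{is the image of}\ \s_j(B)\ \text{under}\ m\mapsto m/\gcd(m,\epsilon).
\end{equation}
The points of $C_{j+i}$ arising from $m$ are ramified over $C_j$ unless $\epsilon\mid m$.

\smallskip\noindent\emph{Step 2. Every critical curve is preperiodic.}
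Let $B$ be a component of $\Crit$ that is not preperiodic. By~\eqref{eqn:focal}, $\s_0(\f^j(B))$ is supported on $m=1$ for large $j$. By~\eqref{eqn:push}, so are $\s_{j-1}(\f(B))$ and $\s_j(B)$. Every point counted by $I_j(B)$ is then ramified over $C_{j-1}$, so $I_j(B)\le2d^2$. Thus $B$ is thin, contrary to Lemma~\ref{lem:thin}.

\smallskip\noindent\emph{Step 3. An invariant orbifold.}
Passing to an iterate, we may assume that every periodic curve in the forward orbit of $\Crit$ is fixed. Let $B$ be such a curve, and call the components of the sets $\f^{-i}(B)$, $i\ge0$, its ancestors. If there are finitely many ancestors, then $\f$ permutes them, and so $\f^*B=dB$.

If $\s_0(B)=0$, then $\s_j(B)=0$ for all $j$. So $B$ and its ancestors are thin, and $\f^*B=dB$. In this case put $m_B=\infty$.

Otherwise, by~\eqref{eqn:push}, $\s_j(B)$ is eventually equal to a fixed nonzero measure. Let $m$ be in its support, and let $B'\subset\f^{-i}(B)$ have ramification index $\epsilon$. If $\epsilon\nmid m$, then $C_{j+i}\to C_j$ has $\gg D_{j+i}$ ramification points for all large $j$. This is impossible, as there are at most $2d^{2i}$. Hence $\epsilon\mid m$. Taking $B'=B$ and $i$ large shows that $\f$ is unramified along $B$. So $\epsilon$ depends only on $B'$, and $B$ has infinitely many ancestors.

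By~\eqref{eqn:push}, each ancestor with $\epsilon<m$ eventually contributes at least $cD_j$ to the left side of~\eqref{eqn:focal}, with $c>0$ independent of the ancestor. Therefore $\epsilon=m$ for all but finitely many ancestors, and in particular $m$ is unique. Put $m_{B'}=m/\epsilon$.

Put $m_B=1$ for all remaining irreducible curves; none of these is critical. Then $m_{\f(B)}=\epsilon m_B$ for every curve $B$, where $\epsilon$ is the ramification index of $\f$ along $B$. The $\QQ$-divisor
\[
  \Delta=\sum_B\Bigl(1-\frac1{m_B}\Bigr)B
\]
has finite support, and $\f^*\Delta-\Delta$ is the ramification divisor of $\f$. Hence $\deg\Delta=3$. After discarding initial terms, every point of type $(B,m)$ with $B$ in the support of $\Delta$ has $m=m_B<\infty$.

\smallskip\noindent\emph{Step 4. Uniformization.}
There is a rational $N$-canonical form with divisor $-N\Delta$, and $\f^*$ multiplies it by a constant. Take $N$ minimal, and let $X\to\PP^2$ be the normal cyclic cover on which this form has an $N^{\text{th}}$ root. Then $\f$ lifts to $X$. The cover has ramification index $m_B$ over $B$ when $m_B<\infty$, and index $1$ otherwise. The preimage $\Sigma$ of $\lfloor\Delta\rfloor$ is totally invariant, and $K_X+\Sigma\sim0$.

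We now apply a theorem of Nakayama \cite[Theorem~A]{Nak}, in the form stated in \cite[Section~2]{JXZ}. It concerns a normal projective surface $X$ with a surjective endomorphism of degree greater than $1$ and a totally invariant reduced divisor $\Sigma$ with $K_X+\Sigma\sim_\QQ0$. It provides a finite Galois cover $Y\to X$, \'etale in codimension one, to which an iterate of the endomorphism lifts, and which has one of the following forms.
\begin{itemize}
\item[(i)] $Y$ is an abelian surface and $\Sigma=0$.
\item[(ii)] $Y$ is toric and the preimage of $\Sigma$ is its boundary.
\item[(iii)] $Y$ is a $\PP^1$-bundle over an elliptic curve and the preimage of $\Sigma$ is a pair of disjoint sections, or $Y$ is a cone over an elliptic curve and this preimage is a cross-section.
\end{itemize}
Let $Y^\circ$ be the complement of the preimage of $\Sigma$ and of the vertex, if there is one. It is an abelian surface, a torus, or a $\GG_m$-torsor over an elliptic curve.

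Passing to an iterate, let $\psi$ be the lift of $\f$ to $Y$. By K\"onig's lemma there are curves $W_j\subset Y$ over $V_j$ with $\psi(W_{j+1})=W_j$. By the last sentence of Step~3 and Abhyankar's lemma, away from the base points the normalization of $W_j$ is \'etale over $C_j$ and maps into $Y^\circ$. By (R), $W_j$ is therefore dominated by a morphism to $Y^\circ$ from $\GG_m$ or from an elliptic curve. We show in each case that the $W_j$ have bounded degree, which is the desired contradiction.

In case (iii), either $W_j$ is the closure of a fiber, or it is a complete curve in $Y^\circ$. A complete curve exists only if the torsor has finite order. Then $Y^\circ$ has a nonconstant unit, and every complete curve lies in one of its fibers.

In cases (i) and (ii), $W_j$ is the closure of a translate of a one-dimensional subgroup. It suffices to show that a power of the linear part of $\psi$ is scalar, for then finitely many subgroups occur. In case (ii), some iterate $\psi^l$ fixes each boundary divisor and has ramification index $d^l$ along it. Its linear part multiplies each ray of the fan by $d^l$.

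In case (i), all curves over a given curve in $\PP^2$ have the same ramification index. By Abhyankar's lemma and purity, the Galois closure of $Y\to\PP^2$ is \'etale over $Y$. So $\PP^2=A/G$ for an abelian surface $A$ and a finite group $G$. Since $H^{1,1}(A)^G$ has dimension $1$, the linear parts of $G$ act irreducibly on the universal cover $\CC^2$. A lift of $\psi$ to $\CC^2$ preserves the fibers of $\CC^2\to\PP^2$, so its linear part normalizes this finite linear group. A power centralizes the group, and is scalar by Schur's lemma.
\end{proof}

\section{Finiteness of Exceptional Iterates in the Plane}
\label{sec:plane}

By \emph{Vojta's inequality} we mean the following statement. Let $X$ be a smooth projective variety over a number field, let $D$ be a simple normal crossings divisor, let $A$ be ample, and let $\e>0$ and $N\ge1$. Then there is a proper closed subset $Z\supset D$ such that
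\begin{equation}
  \label{eqn:vojta}
  h_{K_X+D}(Q)\le N^{(1)}(D,Q)+\operatorname{disc}(Q)+\e h_A(Q)+O(1)
\end{equation}
for all $Q\notin Z$ of degree at most $N$. Here $N^{(1)}$ is the truncated counting function and $\operatorname{disc}$ is the logarithmic root discriminant. We assume this from now on, and we take $n=2$.

Change coordinates so that $K$ has the least possible transcendence degree. If $K$ is a number field, let $h_K=h$ be the usual height. Otherwise write $K$ as the function field of a curve over a subfield $K_1$, let $h_K$ be the function field height, and let $h$ be the sum of $h_K$ and a Moriwaki height. In both cases $h_K\le h+O(1)$, and the canonical height attached to $h_K$ satisfies
\[
  \hat h_K(P)>0.
\]
In the second case this follows from Gauthier and Vigny \cite[Theorem~A and its corollary]{GV}, who show that for a non-isotrivial map no point of height zero has dense orbit. If $\hat h_K(P)$ were zero, $\f$ would thus be conjugate to a map over $\overline{K_1}$. The point $P$ would then be defined over $\overline{K_1}$ too, contrary to minimality.

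We first record the familiar passage from number fields to function fields.

\begin{lemma}
\label{lem:transfer}
Let $X,D,A,\e$ be as above, but defined over $K$. There are a proper closed subset $Z$ and a constant $c$ with the following properties.
\begin{itemize}
\item[(a)] Inequality~\eqref{eqn:vojta} holds for $Q\in X(K)\smallsetminus Z$, with heights and counting functions taken with respect to $h_K$, and without the discriminant term.
\item[(b)] Let $C/K$ be a smooth projective curve of genus at most $1$ with a $K$-point, and let $\nu:C\to X$ be a $K$-morphism with image not in $Z$. Then
\[
  \deg\nu^*(K_X+D)\le\#\nu^{-1}(D)+\e\deg\nu^*A+c.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Realize $X$ as the generic fiber of a smooth projective variety $\calX$ over a number field, fibered over a model of $K$, such that the closure $\calD$ of $D$ has simple normal crossings. Let $\calA$ be ample on $\calX$. We may assume that $A$ is its restriction.

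Let $\Gamma$ be a curve of genus $g$ over a number field of degree at most $N$, with a map $\xi:\Gamma\to\PP^1$ of degree at most $N$. Let $\nu:\Gamma\to\calX$ be defined over the same field, with image not in the exceptional set for points of degree $N^2$. Apply~\eqref{eqn:vojta} to $\nu(Q)$, where $\xi(Q)$ is a rational number of large height. By the Chevalley--Weil inequality, $\operatorname{disc}(Q)$ is at most the height of $Q$ with respect to the ramification divisor of $\xi$, plus $O(1)$. Dividing by the height of $Q$ and passing to the limit gives
\[
  \deg\nu^*(K_\calX+\calD)\le\#\nu^{-1}(\calD)+\e\deg\nu^*\calA+2g+2N.
\]

In (b) the curve $C$ has a map of degree $2$ to $\PP^1$. In the function field case of (a), a point $Q$ is a morphism to $\calX$ from a fixed curve over $K_1$. Specialize $K$, respectively $K_1$, at a sufficiently general closed point of a model. This point can be chosen of bounded degree, and specialization preserves all terms of the last inequality.
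\end{proof}

The lemma holds equally over finite extensions of $K$. Now fix a nonprincipal ultrafilter on the set of indices $l$; ``most $l$'' refers to this ultrafilter.

\begin{lemma}
\label{lem:maketower}
Let $m_l\to\infty$, and let $U_l\ni P_{m_l}$ be irreducible curves of bounded degree with $h(U_l)=o(d^{m_l})$. Then the ultraproduct $V_0$ of the $U_l$ begins a tower with unbounded degrees. If $V_0$ is defined over $\Kbar$, then each $V_j$ is defined over $K$ and contains $P_{m_l-j}$ for most $l$.
\end{lemma}
\begin{proof}
Put $U_{l,0}=U_l$, and let $U_{l,j}$ be a component of $\f^{-1}(U_{l,j-1})$ through $P_{m_l-j}$. For fixed $j$ it has bounded degree and height $o(d^{m_l})$. It is defined over $K$ for large $l$, since otherwise $P_{m_l-j}$ would lie on a distinct conjugate as well, and would have height $o(d^{m_l})$ by Lemma~\ref{lem:heights}(a).

Let $V_j$ be the ultraproduct of the $U_{l,j}$. It is an irreducible curve over the ultrapower of $\Kbar$, and $\f(V_{j+1})=V_j$. The last assertion of the lemma is clear. If the degrees were bounded by $D'$, then every $E(D',\e)$ would contain arbitrarily long intervals, contrary to Theorem~\ref{thm:moving}(a).

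It remains to bound the genus, which we do as in~\cite{Ih}. Let $T$ be the locus over $\Kbar$ of the Chow point of $V_j$. The Chow points $t_l$ of the $U_{l,j}$ lie in any given dense open subset of $T$ for most $l$, so $T$ is defined over $K$. Let $X$ be a resolution of the total space of the family of curves over $T$. If $V_j$ has genus at least $2$, then $K_X$ becomes big after adding the pullback of an ample class from $T$. Lemma~\ref{lem:transfer}(a) with $D=0$ then gives $h_K(y)=O(h_K(t)+1)$ for all $K$-points $(y,t)$ outside a proper closed subset of the total space. That subset has finite general fiber over $T$, so on it we have $h(y)=O(h(t))$ for general $t$, by (H). Both bounds fail for $(P_{m_l-j},t_l)$.
\end{proof}

Theorem~\ref{thm:tower} excludes such towers when $V_0$ moves. The next two propositions exclude them when $V_0$ is fixed.

\begin{proposition}
\label{prop:crit}
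Only finitely many $P_m$ lie on $\Crit$.
\end{proposition}
\begin{proof}
Suppose that a component $B$ of $\Crit$ contains infinitely many $P_m$. Then $B$ is not preperiodic. Moreover $\deg\f^i(B)$ is unbounded, since otherwise the sets $E(D,\e)$ would contain arbitrarily long intervals for some $D$. Lemma~\ref{lem:maketower} gives a tower over $K$ with $V_0=B$ and unbounded degrees. Let $\omega$ be a nonprincipal ultrafilter containing the set of $j$ with $D_j=\max_{i\le j}D_i$. We show that $B$ is thin, contrary to Lemma~\ref{lem:thin}.

All estimates below hold along any given translate of $\omega$. Along it we have $D_{j-i}\le c_0D_j$ for all $i\ge0$, with $c_0$ independent of $i$.

Let $X\to\PP^2$ be a fixed sequence of point blow-ups, and let $E$ be a simple normal crossings divisor on $X$. Lemma~\ref{lem:transfer}(b) gives
\begin{equation}
  \label{eqn:excess}
  \sum_z\mult_zV_j+\sum_{p\in C_j}(\ord_pE-1)^+\le4D_j,
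\end{equation}
where $z$ runs over the centers of the blow-ups, including the infinitely near ones.

Let $x\notin\calE$, and choose $X$ to resolve the pullback by $\f^i$ of the pencil of lines through $x$. Let $\mu_z$ be the multiplicities of its base points. The sum of the $\mu_z^2$ over one point of $\f^{-i}(x)$ is the local degree there, so $\mu_z\le\kappa_i(x)^{1/2}$. By Noether's formula and~\eqref{eqn:excess},
\[
  \frac{d^iD_{j+i}}{D_j}\mult_xV_j=\sum_z\mu_z\mult_zV_{j+i}\le4\kappa_i(x)^{1/2}D_{j+i}.
\]
Since $i$ is arbitrary, Lemma~\ref{lem:E} gives $\mult_xV_j=o(D_j)$. Now apply~\eqref{eqn:excess} to a log resolution of a fixed reduced curve $A$. The exceptional curves over points outside $\calE$ meet $C_j$ in degree $o(D_j)$, so
\begin{equation}
  \label{eqn:excess2}
  \sum_{p\in C_j\text{ not over }\calE}(\ord_pA-1)^+\le5D_j.
\end{equation}
The constant does not depend on $A$.

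Fix $i\ge1$ and put $B_i=\f^i(B)$. Write $(\f^i)^*B_i=A+R$, where $A$ is the sum of the components of multiplicity one. We claim that $\deg R\le c_1$, with $c_1$ independent of $i$. Each component of $R$ is mapped by some $\f^a$, with $0\le a<i$, onto a critical curve $B'$ with $\f^{i-a}(B')=B_i$. Since $B$ is not preperiodic, $a$ is determined by $B'$ alone. So the components of $R$ belong to a fixed finite set. Their multiplicities are bounded, because their orbits pass through each critical curve at most once.

Let $\theta:C_j\to C_{j-i}$ be the map in the tower. Its degree $e$ is at least $d^i/c_0$. Let $Y$ be the set of $p\in C_{j-i}$, not over $\calE$, with $\ord_pB_i\ge2$, and let $w$ be the sum of these orders. At the points of $\theta^{-1}(Y)$, the orders of $A+R$ are at least $2$ and sum to $ew$. So~\eqref{eqn:excess2} gives
\[
  ew/2\le(5+c_1)D_j.
\]

A point of $C_j$ counted by $I_j(B)$ either maps into $Y$ or is a ramification point of $\theta$, because $B$ is critical. Also $C_j$ is a component of the normalized fiber product of $C_{j-i}$ with $\f^i$. Taking norms of local equations of $B$ therefore gives
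\[
  \theta_*(B|_{C_j})\le\deg(\f^i|_B)\cdot B_i|_{C_{j-i}}.
\]
As $\theta$ has at most $2d^{2i}$ branch points and $\deg(\f^i|_B)=d^i\deg B/\deg B_i$, we conclude that
\[
  I_j(B)\le\deg(\f^i|_B)(w+2d^{2i})\le2c_0(5+c_1)\frac{\deg B}{\deg B_i}D_j+O_i(1).
\]
Since $\deg B_i$ is unbounded, $B$ is thin.
\end{proof}

\begin{proposition}
\label{prop:fixed}
Every curve contains only finitely many $P_m$.
\end{proposition}
\begin{proof}
Otherwise Lemma~\ref{lem:maketower} gives a tower over $K$ such that, for each $L$, infinitely many $b$ satisfy $P_{b-j}\in V_j$ for $0\le j\le L$. No $V_j$ lies in $\Crit$, by Proposition~\ref{prop:crit}. Fix $L$ with $d^L>24D_0$, so that $C_L\to C_0$ has degree $e\ge4$. Choose $a$ such that:
\begin{itemize}
\item $P_m\notin\Crit$ for all $m\ge a$;
\item $P_a$ is a smooth point of $V_0$ over which $C_L\to C_0$ is unramified;
\item $P_a\notin\f^j(V_j\cap\Crit)$ for $1\le j\le L$.
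\end{itemize}
Let $b\to\infty$ through the indices above. We weight the places of $K$ as in the counting function for $h_K$.

Apply Lemma~\ref{lem:transfer}(a) on $C_L$ to the fiber over $P_a$ and to the point $P_{b-L}$. The fiber plus the canonical divisor has degree at least $e-2\ge e/2$, while the pullback of a line from $V_0$ has degree $eD_0$. So the places $v$ with $P_b\equiv P_a\pmod v$ have total weight at least
\[
  \frac{d^b\hat h_K(P)}{4D_0}-O(1).
\]
The places at which some $P_m$ with $a\le m<b-L$ reduces into $\Crit$ have total weight at most
\[
  \sum_{a\le m<b-L}\bigl(3(d-1)h_K(P_m)+O(1)\bigr)\le3d^{b-L}\hat h_K(P)+O(b).
\]
Finally, if $P_b\equiv P_a$ and $P_{b-j}$ reduces into $\Crit$ with $1\le j\le L$, then $V_j$, $\Crit$ and $\f^{-j}(P_a)$ have a common point modulo $v$. This confines $v$ to a fixed finite set.

For large $b$ there is therefore a place $v$ of good reduction modulo which $P_a$ is periodic and its cycle avoids $\Crit$. We may assume that $v$ is a $p$-adic place. Indeed, in the function field case choose a finitely generated subring of the valuation ring of $v$, with fraction field $K$, that contains all the data and in which the resultant and the Jacobians along the cycle are units. Choose a maximal ideal containing the center of $v$. It lifts to an embedding of the ring in the integers of a finite extension of $\QQ_p$.

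The map $\f^{b-a}$ is then an analytic automorphism of the residue disc of $P_a$. By \cite{BGT1,Poonen}, the function $m\mapsto P_m$, $m\ge a$, is $p$-adic analytic on each residue class modulo some integer. By Strassmann's theorem, $V_0$ contains $P_m$ for all $m$ in an infinite arithmetic progression. This contradicts the density of the orbit.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:moving}$\textup{(b)}]
Suppose that $E(D,\e)$ is infinite for every $\e>0$. We reach a contradiction as follows.
\begin{enumerate}
\item There are $m_l\to\infty$ and irreducible $U_l\ni P_{m_l}$ of degree at most $D$ and height $o(d^{m_l})$. They are curves for large $l$, since $h(P_m)\asymp d^m$.
\item By Lemma~\ref{lem:maketower}, their ultraproduct $V_0$ begins a tower with unbounded degrees.
\item By Theorem~\ref{thm:tower} with $k=\Kbar$, the curve $V_0$ is defined over $\Kbar$.
\item Hence $V_0$ contains infinitely many $P_m$, contrary to Proposition~\ref{prop:fixed}.
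\end{enumerate}
This finishes the proof of Theorem~\ref{thm:moving}, and with it the proofs of Theorems~\ref{thm:plane} and~\ref{thm:ML}(b).
\end{proof}

\end{document}
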